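# The isoperimetric exponent of a compact subanalytic set

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Pauw and Hardt proved a linear isoperimetric inequality for integral currents in a compact subanalytic set $A$. We show that a superlinear inequality always holds and that the critical exponent is rational. For $1\le k<\dim A$ there is a rational number $q\in(1,1+1/k]$ such that the largest mass needed to fill a $k$-cycle of small mass $v$ is $v^q$, up to powers of $|\log v|$. Every rational number in this range occurs. A semi-algebraic example shows that the logarithm cannot be omitted.

## 1. Introduction

Let $A\subset\mathbb R^n$ be compact, and let $\mathbf I_k(A)$ be the group of $k$-dimensional integral currents supported in $A$. Put
$$\operatorname{Fill}(T)=\inf\{\mathbf M(S):S\in\mathbf I_{k+1}(A),\ \partial S=T\},$$
$$F_k(v)=\sup\{\operatorname{Fill}(T):T\in\partial\,\mathbf I_{k+1}(A),\ \mathbf M(T)\le v\}.$$
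For $1\le k<\dim A$ the following facts are known.

- (A) If $A$ is a smooth manifold, then $F_k(v)\le \mathbf c\,v^{1+1/k}$ (Federer and Fleming [FF]).
- (B) If $A$ is subanalytic, then $F_k(v)\le\mathbf c\,v$ (De Pauw and Hardt [DH]).
- (C) No exponent larger than $1$ works for all semi-algebraic sets, as the cusps in [DH] show.

The cusp in (C) changes with the exponent, so (C) leaves open what happens on a fixed set. For boundaries of codimension one, Valette's Sobolev embedding $W^{1,1}\subset L^{1+\mu}$ on bounded subanalytic manifolds [V5] is a superlinear inequality with an unspecified exponent; see also [V7]. We know of no such general inequality in higher codimension, and of no general result on the best exponent.

Here is our main result.

**Theorem.** *Let $A\subset\mathbb R^n$ be compact and subanalytic, and let $1\le k<\dim A$. There are a rational number $q=q_k(A)\in(1,1+1/k]$ and a constant $\mu$ such that, for all sufficiently small $v>0$,*
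$$v^q\,|\log v|^{-\mu}\ \le\ F_k(v)\ \le\ v^q\,|\log v|^{\mu}.$$

Using (B) for masses bounded away from zero, we obtain the following.

**Corollary.** *If $1\le\gamma<q$, there is $\mathbf c$ such that every $S_0\in\mathbf I_{k+1}(A)$ admits $S\in\mathbf I_{k+1}(A)$ with $\partial S=\partial S_0$ and $\mathbf M(S)\le\mathbf c\,\mathbf M(\partial S)^\gamma$. This is false for every $\gamma>q$.*

The case $\gamma=q$ can go either way. It holds for cusps, which realize every rational $q\in(1,1+1/k]$ (6.1). It fails for
$$A=\{(x,y,u)\in\mathbb R^2\times\mathbb C:\ 0\le x\le1,\ 0\le y\le x^2,\ |u|\le x,\ (x^6+y^2)|u|=x^6y\},$$
where $F_1(v)$ is comparable to $v^{3/2}|\log v|$ (6.2). We do not determine the exact logarithmic correction for general $A$. Integer coefficients matter here: with real coefficients, scaling rules out any exponent above $1$ [DH].

The proof has three parts.

1. We map the $\delta$-neighborhood of $A$ into $A$ with a Lipschitz constant independent of $\delta$, moving points by at most a power of $\delta$ (§3). This already gives some exponent above $1$.
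2. In logarithmic coordinates, the order of magnitude of mass is governed by rational piecewise linear functions. The resulting filling problem is constant on the simplices of a finite rational triangulation of its parameter space (§4). This produces $q$.
3. A multiscale splitting reduces arbitrary cycles to that problem, at a logarithmic cost (§5).

The subanalytic input consists of two theorems of Valette, and our coordinates are a cubical variant of those behind his Lipschitz triangulations [V1]. Our retraction is a global, uniform relative of the local Lipschitz contractions of Valette [V3] and Shartser [S]. Summing Federer–Fleming approximations over many scales is an idea used by Young [Y]. Rates at which subanalytic cycles shrink are studied in metric homology [BB], vanishing homology [V2] and moderately discontinuous homology [FHPS].

We use the notation of [F] for currents. *Definable* means globally subanalytic. The letter $C$ denotes varying constants that depend only on $A$ and on choices fixed along with it. We write $f\sim g$ when $C^{-1}g\le f\le Cg$.

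## 2. Cubical Chains

**2.1 (Components of mass).** Let $\theta_1,\dots,\theta_n$ be the coordinates of $\mathbb R^n$. For an integral current $T$ and a set $I$ of $\dim T$ indices, put $\|T\|_I=|\langle\vec T,d\theta_I\rangle|\,\|T\|$. Then $\|T\|\sim\sum_I\|T\|_I$.

**2.2 (Projection onto a grid).** Consider the grid $\prod_j\varepsilon_j\mathbb Z$, and choose $s$ uniformly at random in $\prod_j(\varepsilon_j/3,2\varepsilon_j/3)$. A face $\sigma$ with set of directions $I$ and lowest vertex $x$ has the dual face
$$\sigma^*=\{\theta:\ \theta_j=x_j+s_j\text{ for }j\in I,\quad x_j+s_j-\varepsilon_j<\theta_j<x_j+s_j\text{ for }j\notin I\}.$$
Let $\hat\sigma$ be the union of these dual faces over all $s$. For almost every $s$, let $T\cdot\sigma^*\in\mathbb Z$ be the total multiplicity in $\sigma^*$ of the slice of $T$ by the coordinates in $I$. Put $GT=\sum_\sigma(T\cdot\sigma^*)\,\sigma$. We use this standard form of the deformation theorem (compare [F, 4.2.9], [W]):

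- (a) $G$ commutes with $\partial$ and fixes the chains of the grid.
- (b) The mean of $|T\cdot\sigma^*|$ is at most $C\|T\|_I(\hat\sigma)/\mathbf M(\sigma)$.
- (c) If $\partial T=0$ and all $\varepsilon_j=\varepsilon$, then $T-GT=\partial H$. Here $H$ is integral, lies within $C\varepsilon$ of $\operatorname{spt}T$, and has mean mass at most $C\varepsilon\mathbf M(T)$.

Indeed, (b) is the slicing inequality [F, 4.3.2]. The operator $G$ is a composite of $n$ operations. The $j$th cuts the current along the hyperplanes $\theta_j\in s_j+\varepsilon_j\mathbb Z$ and projects each piece to the grid hyperplane in its slab. It then joins consecutive pieces by the product of the slice with an edge. Each operation is a chain map and multiplies mass by at most $C$ on average. The straight homotopies of the pieces give (c).

**2.3 Corollary.** *Let $T$ be an integral $k$-cycle in $\mathbb R^n$, $k\ge1$, with $\mathbf M(T)\le\rho^k$ or $\mathcal H^k(\operatorname{spt}T)\le\rho^k$. Then $T$ bounds an integral current of mass at most $C\rho\,\mathbf M(T)$ lying within $C\rho$ of $\operatorname{spt}T$.*

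*Proof.* Take $\varepsilon$ to be a large multiple of $\rho$. Then $GT=0$ with probability at least $2/3$. In the first case this follows from (b) and integrality. In the second, $\sigma^*$ meets $\operatorname{spt}T$ with probability at most $C\varepsilon^{-k}\mathcal H^k(\hat\sigma\cap\operatorname{spt}T)$. Now apply (c). ∎

**2.4 (Splitting into blocks).** Let $\Theta$ be a box with integer vertices. For $\varepsilon\le 1$ a power of two, let $\mathcal C^\varepsilon(\Theta)$ be the complex of integral chains of the grid of mesh $\varepsilon$. For an interval $e$, let $E_e$ be the complex with basis $e,\partial e$.

Fix powers of two $\varepsilon'\le\varepsilon$, and suppose first that $\Theta$ is an interval. For each power of two $\lambda\in[\varepsilon',\varepsilon)$, toss a coin to select either all left halves or all right halves of the edges of length $2\lambda$. Collapsing each selected half $e$ to its endpoint in the coarser grid gives a retraction $\mathcal C^\lambda\to\mathcal C^{2\lambda}$ with kernel $\bigoplus_eE_e$. Hence
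$$\mathcal C^{\varepsilon'}=\mathcal C^\varepsilon\oplus\bigoplus_eE_e,$$
where $e$ runs over the selected halves at all scales.

At scale $\lambda$, a vertex of $\mathcal C^{\varepsilon'}$ has component $0$ or $\pm\partial e$. An edge has component $0$ or $\pm e$, the latter with probability $\varepsilon'/\lambda$. In $\mathcal C^\varepsilon$, a vertex has a vertex as component, and an edge has an edge with probability $\varepsilon'/\varepsilon$.

In general, use independent coins in the different coordinates and take tensor products. This splits $\mathcal C^{\varepsilon'}(\Theta)$ into a direct sum of subcomplexes, called *blocks*,
$$\bigotimes_{j\in P}E_{e_j}\otimes\mathcal C^\varepsilon(\Theta_{P^c}),\qquad P\subset\{1,\dots,n\},$$
where $\Theta_{P^c}$ is the product of the sides of $\Theta$ indexed outside $P$. Each element of the product basis of a block is a signed sum of parallel boxes, so it has a set of directions. With $N=1+\log_2(\varepsilon/\varepsilon')$, we have:

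> Each face $\sigma$ of mesh $\varepsilon'$ is a signed sum of at most $N^n$ basis elements. They have the same directions as $\sigma$, lie within $\sqrt n\,\varepsilon$ of it, and have mean total mass at most $(2N)^n\mathbf M(\sigma)$.

## 3. Two Constructions on Subanalytic Sets

We rely on the following results of Valette [V1]; see [V4] and [V6, Chapter 3] for later accounts.

**3.1 Theorem.**

(a) *If $Y\subset\mathbb R^n$ is definable with empty interior, some definable bilipschitz homeomorphism of $\mathbb R^n$ takes $Y$ into the union of the graphs of finitely many definable Lipschitz functions $\xi_0\le\dots\le\xi_m$ on $\mathbb R^{n-1}$.*

(b) *If $f\ge0$ is definable on $\mathbb R^n$, there is a finite definable partition on each piece of which either $f=0$ or $f\sim\prod_W\operatorname{dist}(\cdot,W)^{\alpha_W}$. The product is finite, the $\alpha_W$ are rational, and the $W$ are nonempty closed definable sets disjoint from the piece.*

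Part (a) is the regular vector theorem [V1, 3.13]. Part (b) is Valette's metric form of the preparation theorem of Parusiński [P] and Lion–Rolin [LR].

**3.2 (Towers).** A *tower* consists of definable Lipschitz functions $\xi_{j,0}\le\dots\le\xi_{j,m_j}$ on $\mathbb R^{j-1}$, for $j=1,\dots,n$. Put $B=\prod_j[0,m_j]$. Define $x=\Phi(t)$ for $t\in B$ one coordinate at a time: if $i\le t_j\le i+1$, then
$$x_j=\xi_{j,i}(x_{<j})+(t_j-i)\,w_j,\qquad w_j=(\xi_{j,i+1}-\xi_{j,i})(x_{<j}).$$
The map $\Phi$ is Lipschitz but need not be injective. Let $X=\Phi(B)$. Along any Lipschitz path in $B$ we have, almost everywhere,
$$|\dot x_j-w_j\dot t_j|\le C|\dot x_{<j}|,\qquad\text{hence}\qquad|\dot x|\sim\sum_jw_j|\dot t_j|.\tag{1}$$
Put
$$z_j=2\operatorname{dist}(t_j,\mathbb Z),\qquad \tau_j=-\log z_j,\qquad y_j(x)=2\min_i|x_j-\xi_{j,i}(x_{<j})|.$$
The functions $y_j$ are Lipschitz on $\mathbb R^n$, and $y_j\circ\Phi=z_jw_j$. In this section, faces and cubes are those of the grid of mesh $1/2$ in $B$.

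Call $f:B\to[0,\infty)$ *piecewise monomial* if on each open face either $f=0$ or $f\sim e^{-\ell(\tau)}$. Here $\tau$ lists the $\tau_j$ that are finite on the face, and $\ell$ is continuous, positively homogeneous and piecewise linear with rational coefficients. Sums, products, minima and rational powers preserve this property, where they are defined.

**3.3 Lemma.** *Let $f:B\to\mathbb R^n$ be continuous, and locally Lipschitz in each open cube with $|\partial_jf|\le C_0w_j$ almost everywhere. Then $|f(t)-f(t')|\le CC_0|\Phi(t)-\Phi(t')|$.*

*Proof.* Replace $\xi_{j,i}$ by $\xi_{j,i}+i\delta$. The new map $\Phi^\delta$ is bilipschitz onto its image $X^\delta$. Moreover $|\Phi^\delta-\Phi|\le C\delta$ and $w_j^\delta\ge\max\{\delta,w_j-C\delta\}\ge w_j/C$.

Truncating the coordinates one after another retracts $\mathbb R^n$ onto $X^\delta$, with Lipschitz constant independent of $\delta$. So $\Phi^\delta(t)$ and $\Phi^\delta(t')$ are joined in $X^\delta$ by a path of length at most $C|\Phi^\delta(t)-\Phi^\delta(t')|$. By (1), the variation of $f$ along its lift is at most $CC_0$ times this length. Let $\delta\to0$. ∎

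**3.4 Proposition.** *Let a compact set $Q\subset\mathbb R^n$ and finitely many definable functions $f\ge0$ on $\mathbb R^n$ be given. There are a definable bilipschitz homeomorphism $\Lambda$ of $\mathbb R^n$ and a tower such that $\Lambda(Q)\subset X$, and all the functions $f\circ\Lambda^{-1}\circ\Phi$ and $y_j\circ\Phi$ are piecewise monomial.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Apply 3.1(b) to the given functions, with a common partition into pieces $D$. Apply 3.1(a) to the union of the boundaries of all the $D$ and $W$. The conclusion of 3.1(b) survives this bilipschitz change of variables. Add two graphs, if necessary, so that $Q$ lies between the lowest and the highest.

Write $x=(x',x_n)$ and $W_i=\{x':(x',\xi_i(x'))\in\operatorname{Bdry}W\}$. Apply the induction hypothesis to the projection of $Q$ and to these functions of $x'$:

- the differences $|\xi_i-\xi_{i'}|$;
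- the distances to the nonempty sets $W_i$;
- the indicator functions of the sets $\{x':(x',\frac12(\xi_i+\xi_{i'})(x'))\in D\}$.

Extend the resulting homeomorphism by the identity in $x_n$, and use the transported $\xi_i$ as the last level of the tower. Then $y_n\circ\Phi=z_nw_n$ is piecewise monomial.

An open vertical interval between consecutive graphs does not meet the boundary of any $D$. By the third family of functions, each open face therefore maps into a single $D$. For $x\notin W$,
$$\operatorname{dist}(x,W)\sim\min_i\big(|x_n-\xi_i(x')|+\operatorname{dist}(x',W_i)\big).$$
Also $|x_n-\xi_i|\sim z_nw_n+|\xi_i-\xi_{i_0}|$, where $i_0$ is an integer nearest to $t_n$. So each given function is piecewise monomial. ∎

The Theorem is invariant under bilipschitz homeomorphisms of $\mathbb R^n$. By 3.4 we may therefore fix a tower such that $X$ contains a neighborhood of $A$ and, with
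$$y_0=\operatorname{dist}(\cdot,A),$$
all of $y_0\circ\Phi,\dots,y_n\circ\Phi$ are piecewise monomial. Put $A_\delta=\{y_0\le\delta\}$.

There is $N_1$ such that, for $\varepsilon\le1/2$ and $x\in X\setminus A$,
$$y_j(x)\in\{0\}\cup[\varepsilon,\infty)\text{ for all }j\ge1\quad\Longrightarrow\quad y_0(x)\ge\varepsilon^{N_1}.\tag{2}$$
To see this, choose a preimage $t$ of $x$ with $z_j=0$ whenever $y_j(x)=0$. The other $z_j$ are at least $\varepsilon/C$, and $y_0\circ\Phi$ is piecewise monomial.

**3.5 Theorem (Approximate retraction).** *There is a rational $\nu\in(0,1)$ such that, for every small $\delta>0$, there is a homotopy $h:[0,1]\times X\to X$ with*
$$h_0=\mathrm{id},\quad \operatorname{Lip}h_s\le C,\quad|h_s-h_{s'}|\le\delta^\nu|s-s'|,\quad h_s(A)\subset A,\quad h_1(A_\delta)\subset A.$$

*Proof. Step 1: collapsing one set of coordinates.* Let $\emptyset\ne J\subset\{1,\dots,n\}$. Put $\rho=\max_{j\in J}y_j$ and $\rho'=\min_{j\notin J}y_j$, where $1\le j\le n$ and an empty minimum is $1$. Let $\varepsilon$ be small and $\delta\le\varepsilon^{N_0}$, with $N_0$ a large constant.

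We construct a homotopy $h^J$ that starts at the identity, preserves $A$, and has $\operatorname{Lip}h^J_s\le C$ and speed at most $\delta^{1/2}$. It will be stationary outside $\{\rho<\delta,\ \rho'>\varepsilon\}$, and it will satisfy $\rho\circ h_1^J=0$ on $\{\rho\le\delta^2,\ \rho'\ge2\varepsilon\}$.

For $0<u\le1$ put $\kappa=1/u$. Let $\phi_u:B\to B$ preserve each open face, replace $z_j$ by $z_j^\kappa$ for $j\in J$, and fix the other coordinates. Put $f(u,t)=\Phi(\phi_u(t))$.

Consider $t$ in an open cube, with $\rho\le\delta$ and $\rho'\ge\varepsilon$ at $x=\Phi(t)$. For $j\notin J$ we have $\tau_j\le C|\log\varepsilon|$. For $j\in J$, either $y_j\circ\Phi$ vanishes on the cube, or $y_j\circ\Phi\sim e^{-\ell_j}$ with $\ell_j(\tau)\ge|\log\delta|-C$. In the second case, homogeneity gives
$$\ell_j(\kappa\tau_J,\tau_{J^c})\ \ge\ \kappa\ell_j(\tau)-C(\kappa-1)|\log\varepsilon|\ \ge\ \tfrac{\kappa+1}2\,\ell_j(\tau).$$
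In both cases,
$$y_j(f(u,t))\le C\,\delta^{(\kappa-1)/3}\,y_j(x)\qquad(j\in J).\tag{3}$$
Since $z_j\ge y_j(x)/C$, (1) and (3) give
$$|\partial_uf|\le C\kappa^2\sum_{j\in J}y_j(f)\,\tau_j\le C\rho\,|\log\rho|.$$
For $j\in J$ they also give $|\partial_jf|\le C\kappa\,y_j(f)/z_j\le Cw_j(t)$. For $j\notin J$, the displacement is much smaller than $\varepsilon$, so $y_j(f)\le2y_j(x)$, and again $|\partial_jf|\le Cw_j(t)$.

Let $[\,\cdot\,]$ denote truncation to $[0,1]$, and put
$$\psi=\Big[\frac{\log\rho}{\log\delta}-1\Big]\Big[\frac{\rho'}\varepsilon-1\Big].$$
The local Lipschitz constant of $\psi$ is at most $C/(\rho|\log\rho|)$ on its support. By Lemma 3.3, for $s<1$ the formula
$$h^J_s(\Phi(t))=f\big(1-s\psi(\Phi(t)),\,t\big)$$
defines a $C$-Lipschitz map of $X$. The speed is at most $C\delta|\log\delta|\le\delta^{1/2}$, so $h^J$ extends to $s=1$. It preserves $A$ because $\Phi^{-1}(A)$ is a union of open faces. The last required property follows from (3), which extends to the closed cubes by continuity.

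*Step 2: composition.* Let $N$ be a large integer. Put $\delta_i=\delta^{N^{i+1}}$, $\varepsilon_0=\delta$, and $\varepsilon_i=\delta_{i-1}^2/4$ for $i\ge1$. For $0\le i<n$, apply Step 1 with $(\varepsilon_i,\delta_i)$ to all $J$ with $n-i$ elements. These homotopies move disjoint sets, so they combine into one homotopy $h^i$. Let $h^n$ be stationary, and put $h_s=h^0_s\circ\dots\circ h^n_s$.

Let $y_1^*\ge\dots\ge y_n^*$ be the rearrangement of $y_1,\dots,y_n$, with $y^*_0=1$ and $y^*_{n+1}=0$. Put
$$V_i=X\cap\{y_0\le\delta_i^2,\ y_{i+1}^*\le\delta_i^2\},\qquad V_{-1}=\emptyset.$$
We claim that $h_1^i(V_i)\subset A\cup V_{i-1}$. Let $x\in V_i$ and $x'=h^i_1(x)$, so that $|x-x'|\le\delta_i^{1/2}$.

If $y_i^*(x)<2\varepsilon_i$, then $i\ge1$ and $x'\in V_{i-1}$. Otherwise $y^*_{i+1}(x')=0$, $y_i^*(x')\ge\varepsilon_i$, and $y_0(x')\le2\delta_i^{1/2}<\varepsilon_i^{N_1}$. Then $x'\in A$ by (2). This proves the claim.

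Thus $h_1$ maps $V_n=A_{\delta_n^2}$ into $A$, and $h$ has speed at most $C\delta_0^{1/2}\le\delta$. Renaming $\delta_n^2$ as $\delta$ gives the statement with $\nu=1/(2N^{n+1})$. ∎

**3.6 Corollary.** *Let $k\ge1$, and let $T\in\mathbf I_k(A)$ be a cycle.*

(a) *If $T=\partial S$ with $S\in\mathbf I_{k+1}(A_\delta)$ and $\delta$ small, then $\operatorname{Fill}(T)\le C(\mathbf M(S)+\delta^\nu\mathbf M(T))$.*

(b) *If $\mathbf M(T)$ is small, then $T$ bounds in $A$ and $\operatorname{Fill}(T)\le C\,\mathbf M(T)^{1+\nu/k}$.*

*Proof.* For (a), use $h_{1\#}S-h_\#([\![0,1]\!]\times T)$. For (b), combine (a) with 2.3. ∎

## 4. The Logarithmic Model

From now on $L$ is large and $\delta=e^{-L}$. Constants do not depend on $L$. We write $f\approx g$ when $L^{-C}g\le f\le L^Cg$.

**4.1 (Logarithmic coordinates).** Put $\Theta=\prod_j[0,2m_j]$ and $\beta_j=\operatorname{dist}(\theta_j,1+2\mathbb Z)$. Let $t:\Theta\to B$ be the product homeomorphism that maps each interval $[i,i+1]$ increasingly onto $[i/2,(i+1)/2]$, with
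$$z_j=\frac{e^{-L\beta_j}-\delta}{1-\delta}.$$
Define
$$\Psi(\theta)=\Phi(t(\theta))+\delta\theta.$$
The component $\Psi_j$ depends only on $\theta_1,\dots,\theta_j$ and has slope at least $\delta$ in $\theta_j$. So $\Psi$ is bilipschitz onto its image. Solving for $\theta_1,\theta_2,\dots$ in turn shows that the image contains a neighborhood of $A$ independent of $L$.

**4.2 Lemma.** *There are continuous, rational, piecewise affine functions $\eta_0,\dots,\eta_n:\Theta\to[0,1]$, independent of $L$, with these properties.*

(a) $y_j\circ\Psi+\delta\sim e^{-L\eta_j}$.

(b) *Along Lipschitz paths, $|\dot\Psi|\approx\sum_{j\ge1}e^{-L\eta_j}|\dot\theta_j|$ almost everywhere.*

(c) *For $j\ge1$, $\eta_j$ depends only on $\theta_1,\dots,\theta_j$. Where $\eta_j<1$ and $\theta_j\notin\mathbb Z$, we have $\partial_j\eta_j=\pm1$.*

(d) *For $i,j\ge1$, $\eta_j$ is locally independent of $\theta_i$ on the set $\{\eta_j<\eta_i\}$.*

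*Proof.* On an open unit cube of $\Theta$, put $\eta_j=\min\{\ell(\beta),1\}$ if $y_j\circ\Phi\sim e^{-\ell}$ on the corresponding cube of $B$. Put $\eta_j=1$ if $y_j\circ\Phi$ vanishes there. Replacing each $z_i$ by $e^{-L\beta_i}$ moves the image point by at most $C\delta$. Since $y_j$ is Lipschitz and $\ell$ is homogeneous, (a) follows. It holds on closed cubes and for all large $L$, so the definitions agree on common faces.

Next, $t_j'\sim L(z_j+\delta)$. As in (1),
$$|\dot\Psi|\sim\sum_j(w_jt_j'+\delta)|\dot\theta_j|,$$
and this gives (b). Statement (c) follows from $y_j\circ\Phi=z_jw_j$, since on each cube $w_j$ depends only on the earlier coordinates.

For (d), take a segment in direction $i$ on which $\max\eta_j<\min\eta_i$. By (b), its image has length $o(e^{-L\max\eta_j})$. So $y_j\circ\Psi+\delta$ varies on it by a bounded factor. By (a), $L\eta_j$ has bounded oscillation on the segment as $L\to\infty$. Hence $\eta_j$ is constant there. ∎

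Note that $\eta_0=0$ on the boundary of $\Theta$, because $\Phi$ maps the boundary of $B$ into that of $X$.

**4.3 (Orders).** Put $R=n+1$ and $K=2n(R+1)$. We measure currents near $A$ by the weighted mass
$$\mathbf W(S)=\int(1+y_0/\delta)^K\,d\|S\|.$$
It dominates $\mathbf M$, and it equals $\mathbf M$ for currents in $A$.

Cycles may be very small in some directions, so we rescale those directions. Let $P\subset\{1,\dots,n\}$, $c\in\Theta_P$ and $r\in[0,R]^P$. Put
$$\Theta'=\Theta_{P^c},\qquad\Omega=\Theta'\times\mathbb R^P,\qquad U=\Theta'\times[0,2]^P.$$
Define $\iota:\Omega\to\mathbb R^n$ by
$$\iota(\theta',\zeta)=\big(\theta',\,(c_j+L^{-1}e^{-Lr_j}\zeta_j)_{j\in P}\big).$$
The *order* of a set of directions $I$ at $(\theta',\zeta)$ is
$$o_I=\sum_{j\in I}\eta_j(\theta',c)+\sum_{j\in I\cap P}r_j-K\big(1-\eta_0(\theta',c)\big).$$
It does not depend on $\zeta$ or on $L$. By the choice of $K$,
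$$o_I\ge0\quad\Longrightarrow\quad\eta_0(\theta',c)\ge1/2.\tag{4}$$
Thus points of $U$ where some order is nonnegative are mapped by $\iota$ into $\Theta$, and by $\Psi\iota$ into $A_{C\sqrt\delta}$.

If $S$ is an integral current in $\Omega$ with $\iota(\operatorname{spt}S)\subset\Theta$, then 4.2(a) and (b) give
$$\mathbf W\big((\Psi\iota)_\#(S\llcorner U)\big)\approx\sum_I\int_Ue^{-Lo_I}\,d\|S\|_I.\tag{5}$$
We call $(\Psi\iota)_\#S$ the *realization* of $S$. Put
$$\mathbf M_b(S)=\sum_I\|S\|_I\big(U\cap\{o_I<b\}\big).$$
A cycle $Z$ is *$b$-fillable* if $\inf\mathbf M_b(S)=0$, the infimum being taken over integral currents $S$ in $\Omega$ with $\partial S=Z$.

For each $P$, consider the parameter polytope
$$\mathcal P=\Theta_P\times[0,R]^P\times[-1,1]^2.$$
A parameter $p=(c,r,a,b)\in\mathcal P$ is *good* if every integral $k$-cycle $Z$ in $U$ with $\mathbf M_a(Z)=0$ is $b$-fillable. Otherwise it is *bad*. These notions do not involve $L$.

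**4.4 Proposition (Triviality).** *The polytope $\mathcal P$ has a triangulation with rational vertices and the following property. Let $p=(c,r,a,b)$ and $\bar p=(\bar c,\bar r,\bar a,\bar b)$ lie in the same open simplex, with barycentric coordinates $p_i$ and $\bar p_i$. Put $\omega=\max_i\bar p_i/p_i$.*

*Then $a-b$ and $\bar a-\bar b$ have the same sign. Moreover, there is a piecewise affine homeomorphism $\chi$ of $\Theta'$, extended to $\Omega$ by the identity in $\zeta$, such that*
$$\operatorname{Lip}\chi\le C\omega,\qquad \mathbf M_{\bar a}(\chi_\#S)\le C\omega^n\mathbf M_a(S),\qquad\mathbf M_{\bar b}(\chi_\#S)\le C\omega^n\mathbf M_b(S)$$
*for all integral currents $S$. The orders on the left are those of $\bar p$. Exchanging $p$ and $\bar p$ replaces $\chi$ by $\chi^{-1}$. In particular, each open simplex is entirely good or entirely bad.*

*Proof.* Let $l=\dim\Theta'$, and let $\eta_1^*\le\dots\le\eta_l^*$ be the increasing rearrangement of the $\eta_j(\theta',c)$ with $j\in\{1,\dots,n\}\setminus P$. Consider the sequence of rational piecewise affine maps
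$$\mathcal P\times\Theta'\to\mathcal P\times[0,1]^l\to\mathcal P\times[0,1]^{l-1}\to\dots\to\mathcal P.$$
The first map is $(p,\theta')\mapsto(p,\eta^*)$, and each of the others forgets the last coordinate.

Triangulate the first space so that all $\eta_j$ are affine on simplices and all the functions
$$\eta_i-\eta_j,\qquad\eta_j-1,\qquad o_I-a,\qquad o_I-b,\qquad a-b$$
have constant sign on open simplices. After subdivision, all the maps are simplicial simultaneously [RS, Chapter 2]. To achieve this, one goes down the sequence, making the images of simplices into subcomplexes, and then goes back up, subdividing by preimages. This keeps all vertices rational.

Now work in the fiber over $p$ of any of these spaces. Multiply the barycentric coordinate at each vertex lying over the $i$th vertex of the simplex of $p$ by $\bar p_i/p_i$. This defines a piecewise affine homeomorphism onto the fiber over $\bar p$. These homeomorphisms preserve open simplices, commute with the maps in the sequence, and have Lipschitz constant at most $C\omega$. Let $\chi$ be the one on $\Theta'$.

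The fibers of the closed simplices cut $\Theta'$ into convex cells. Let $D$ be such a cell of dimension $l$. By 4.2(c), two of the $\eta_j$ with $j\notin P$ cannot coincide on $D$ unless they equal $1$. Renumber the indices outside $P$ so that, in the interior of $D$,
$$\eta_1<\dots<\eta_s<1=\eta_{s+1}=\dots=\eta_l.$$
The same relations hold in the interior of $\chi(D)$. By 4.2(c) and (d), on both cells and for $i\le s$,
$$\operatorname{span}(d\eta_1,\dots,d\eta_i)=\operatorname{span}(d\theta_1,\dots,d\theta_i).$$
By commutativity, $\eta_i^*\circ\chi$ is a function of $\eta_1^*,\dots,\eta_i^*$. Hence $\chi^*d\theta_i$ is a combination of forms $d\theta_j$ with $\eta_j\le\eta_i$ on $D$. This is trivially true for $i>s$ as well.

So on the closed cell $D$, the pullback of the coordinate form with directions $I$ is a combination of coordinate forms with directions $I'$ satisfying $o_{I'}\le o_I$. The coefficients are at most $C\omega^n$. Since open simplices are preserved, $o_I<\bar b$ at $\chi(\theta')$ exactly when $o_I<b$ at $\theta'$, and likewise for $a$. Split $S$ into parts carried by the sets $D\times\mathbb R^P$ to obtain the inequalities. ∎

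**4.5 (Model blocks).** Let
$$\mathcal B^\varepsilon=E_{[0,1]}^{\otimes P}\otimes\mathcal C^\varepsilon(\Theta'),$$
viewed as a complex of currents in $U$. For a chain $Z=\sum Z_\sigma\sigma$ in the product basis, put $|Z|=\sum|Z_\sigma|$. If $\sigma$ has directions $I$, let $o(\sigma)$ be the minimum of $o_I$ on its support. The *order* of $Z$ is the least $o(\sigma)$ with $Z_\sigma\ne0$. A chain of order at least $b$ has $\mathbf M_b=0$.

The next result turns fillability into a quantitative statement. It holds in every dimension, and its constant does not depend on $P,c,r,b$.

**4.6 Proposition.** *Let $L$ be a large power of two and $0\le b\le1$. Every $b$-fillable cycle $Z\in\mathcal B^{1/L}$ bounds a chain $S\in\mathcal B^{1/L}$ of order at least $b-C/L$ with $|S|\le L^C|Z|$.*

*Proof. Step 1: a filling of the right order.* The chain complex of the unit grid in $\mathbb R$ retracts onto $E_e$, where $e=[0,1]$. The retraction sends the vertex $1$ to $\partial e$, the edge $[0,1]$ to $e$, the edge $[1,2]$ to $-e$, and all other faces to $0$.

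Take a filling of $Z$ with $\mathbf M_b$ extremely small. Apply $G$, with mesh $1/L$ on $\Theta'$ and mesh $1$ on $\mathbb R^P$, and then apply this retraction in each direction of $P$. The faces that survive the retraction have $\hat\sigma\cap\Omega\subset U$. By 2.2(b) and integrality, we can arrange that those with $o_I<b$ on $\hat\sigma\cap\Omega$ all have coefficient zero. We obtain $S_1\in\mathcal B^{1/L}$ of order at least $b-C/L$ with $\partial S_1=Z$. We have no bound on $|S_1|$ yet.

*Step 2: passing to a barycenter.* Round $c$ and $r$ to multiples of $1/L$, which changes orders by at most $C/L$. Lower $b$ by at most $C/L$, to a multiple of $1/L$, so that $S_1$ has order at least $b$. Put $a=b-1/L$ and $p=(c,r,a,b)$.

The triangulation is rational, so the nonzero barycentric coordinates of $p$ are at least $1/(CL)$. Let $\bar p$ be the barycenter of its open simplex. Then $\bar a<\bar b$, and the map of 4.4 satisfies $\operatorname{Lip}\chi\le CL$ and $\operatorname{Lip}\chi^{-1}\le C$.

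Define chain maps on $\Theta'$ by
$$\Gamma=G\chi_\#:\mathcal C^{1/L}\to\mathcal C^{1/L^2},\qquad\Gamma'=G\chi^{-1}_\#:\mathcal C^{1/L^2}\to\mathcal C^{1/L},$$
and tensor them with the identity of $E_{[0,1]}^{\otimes P}$. By 2.2(b) and 4.4, the shifts can be chosen so that:

- both maps multiply $|\cdot|$ by at most $L^C$;
- $\Gamma$ takes chains of order at least $b$ for $p$ to chains of order at least $\bar b-C/L^2$ for $\bar p$;
- $\Gamma'$ takes chains of order at least $\bar a$ for $\bar p$ to chains of order at least $a-C/L$ for $p$.

Moreover $\Gamma'\Gamma=\mathrm{id}$. Indeed, for a face $\sigma$ of $\Theta'$, the current $\chi^{-1}_\#\Gamma\sigma$ lies within $C/L^2$ of $\sigma$. It therefore misses the duals of all other faces of the same dimension, which are at distance at least $1/(3L)$. So $\Gamma'\Gamma\sigma$ is a multiple of $\sigma$. The multiple is $1$ for vertices, and hence for all faces, since $\Gamma'\Gamma$ commutes with $\partial$.

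*Step 3: finite linear algebra.* There are finitely many barycenters. We can therefore fix a power of two $\varepsilon_0$, independent of $L$, that is much smaller than every positive difference $\bar b-\bar a$.

Split $\mathcal C^{1/L^2}(\Theta')$ as in 2.4 with coarse mesh $\varepsilon_0$, using any outcome of the coins, and tensor with $E_{[0,1]}^{\otimes P}$. The change of basis and its inverse multiply $|\cdot|$ by at most $L^C$. Define the order of the new basis elements as in 4.5, using $\bar p$. Those occurring in $\Gamma S_1$ have order at least $\bar b-C\varepsilon_0\ge\bar a$.

In each summand, the component of $\Gamma Z$ thus lies in the image of $\partial$ restricted to the span of the basis elements of order at least $\bar a$. The summands have finitely many isomorphism types as complexes with a basis. So only finitely many integer matrices arise in this way. Each has an integral linear section over its image, because that image is free.

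Applying these sections gives $S_2\in\mathcal B^{1/L^2}$ of order at least $\bar a$, with $\partial S_2=\Gamma Z$ and $|S_2|\le L^C|Z|$. Take $S=\Gamma'S_2$. ∎

## 5. Proof of the Theorem

### 5.1. The exponent

Fix a power of two $a_1<\nu/4$, and put $a_0=\nu a_1/(8k)$. Define
$$q=\min\Big\{1+\frac1k,\ \inf\frac ba\Big\},$$
where the infimum is over all $P$ and all bad parameters $(c,r,a,b)$ with $a_0\le a\le a_1$.

By 4.4, the closure of this set of parameters is a finite union of rational polytopes. If it is nonempty, $b/a$ attains its minimum at a vertex. Thus $q$ is rational.

### 5.2. The lower bound

Suppose first that $q=1+1/k$. Take small spheres in a smooth $(k+1)$-dimensional piece of $A$. Projecting their fillings to a tangent plane gives $F_k(v)\ge v^q/C$.

Otherwise there is a bad open simplex whose closure contains a point $p^*$ with $a^*\in[a_0,a_1]$ and $b^*=qa^*$. Let $\bar p$ be its barycenter. Fix a $k$-cycle $\bar Z$ in $U$ that shows $\bar p$ to be bad. Put
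$$p=(c,r,a,b)=(1-1/L)\,p^*+\bar p/L,\qquad Z=\chi^{-1}_\#\bar Z,$$
with $\chi$ as in 4.4. Then $a=a^*+O(1/L)$ and $b=b^*+O(1/L)$. Also $\mathbf M(Z)\le C$ and $\mathbf M_a(Z)=0$, and every filling of $Z$ has $\mathbf M_b\ge L^{-C}$.

By (4) and (5), the realization $Z_L$ of $Z$ lies in $A_{C\sqrt\delta}$ and satisfies
$$\mathbf W(Z_L)\le L^Ce^{-a^*L}.$$
By (5) again, every filling of $Z_L$ in $\Psi(\Theta)$ has $\mathbf W\ge L^{-C}e^{-b^*L}$.

Take $h$ from 3.5 for the radius $C\sqrt\delta$. Put
$$T=h_{1\#}Z_L,\qquad H=h_\#([\![0,1]\!]\times Z_L).$$
Then $T$ is a cycle in $A$ of mass at most $L^Ce^{-a^*L}$, and it bounds in $A$ by 3.6(b). The maps $h_s$ are $C$-Lipschitz and preserve $A$, so $y_0\circ h_s\le Cy_0$. Hence $H$ lies in $\Psi(\Theta)$ and
$$\mathbf W(H)\le C\delta^{\nu/2}\,\mathbf W(Z_L)\le e^{-\nu L/2}.$$

If $S$ fills $T$ in $A$, then $S-H$ fills $Z_L$. Since $b^*\le2a_1<\nu/2$, it follows that $\mathbf M(S)\ge L^{-C}e^{-qa^*L}$. Thus
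$$F_k\big(L^Ce^{-a^*L}\big)\ge L^{-C}e^{-qa^*L}$$
for all large real $L$. This is the lower bound. Comparing it with 3.6(b) gives $q\ge1+\nu/k>1$.

### 5.3. The upper bound

Let $T\in\mathbf I_k(A)$ be a cycle of mass at most $v$, with $v$ small. Choose a power of two $L$ with
$$e^{-4a_0L}\le v\le e^{-2a_0L}.$$
Then $L\sim|\log v|$ and $a_1L$ is an integer. Put $\delta'=e^{-a_1L/(2k)}$, so that $(\delta')^\nu\le v$. By 3.6(a), and since $q\le2$, it suffices to fill $T$ in $A_{\delta'}$ with mass at most $L^Cv^q$.

*Step 1: reduction to blocks.* Let $\varepsilon'$ be the smallest power of two that is at least $e^{-RL}/L$. By 4.2(b), the cycle $\tilde T=\Psi^{-1}_\#T$ has mass at most $L^C\delta^{-k}v$. Project it to the grid of mesh $\varepsilon'$.

The orders vary by at most $C/L$ over distances $C/L$. So 2.2 and (5), with $P=\emptyset$, give a shift for which
$$\tilde T=G\tilde T+\partial H,\qquad \mathbf W(\Psi_\#G\tilde T)\le L^Cv,\qquad\mathbf M(\Psi_\#H)\le L^C\varepsilon'\delta^{-k}v\le v^2.$$
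Moreover $\Psi_\#H$ lies in $A_\delta$.

Split $G\tilde T$ as in 2.4, with coarse mesh $1/L$. Each block is $\iota_\#\mathcal B^{1/L}$, for the data $P,c,r$ determined by $e_j=[c_j,\,c_j+L^{-1}e^{-Lr_j}]$. The blocks are subcomplexes, so the components are cycles. For $Y\in\mathcal B^{1/L}$ put
$$\mathbf V(Y)=\sum_\sigma|Y_\sigma|\,e^{-Lo(\sigma)}.$$
By (5), the realization of $Y$ has mass at most $L^C\mathbf V(Y)$. There are at most $CL$ scales. By the last assertion of 2.4, some outcome of the coins therefore gives
$$G\tilde T=\sum_{\text{blocks}}\iota_\#Z,\qquad\sum_{\text{blocks}}\mathbf V(Z)\le L^Cv.\tag{6}$$

*Step 2: splitting a component by order.* Fix one component $Z$, and write $V=\mathbf V(Z)$. For $\alpha\in L^{-1}\mathbb Z\cap[0,a_1]$, let $Z^\alpha$ be the part of $Z$ with $o(\sigma)<\alpha$. Then $|Z^\alpha|\le e^{\alpha L}V$. As the coefficients are integers,
$$Z^\alpha=0\quad\text{if}\quad e^{\alpha L}V<1.\tag{7}$$

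The cycle $\partial Z^\alpha=\partial(Z^\alpha-Z)$ is $\alpha$-fillable, because $Z^\alpha-Z$ has order at least $\alpha$. By 4.6 there is a cycle $Y^\alpha\in\mathcal B^{1/L}$ such that
$$Y^\alpha-Z^\alpha\text{ has order at least }\alpha-C/L,\qquad|Y^\alpha-Z^\alpha|\le L^C|Z^\alpha|.$$
In particular $Y^0=0$. Hence
$$Z=\sum_{\alpha<a_1}D^\alpha+Z',\qquad D^\alpha=Y^{\alpha+1/L}-Y^\alpha,\qquad Z'=Z-Y^{a_1}.$$

*Step 3: filling $D^\alpha$.* This cycle has order at least $a=\alpha-C/L$, and $|D^\alpha|\le L^Ce^{\alpha L}V$. If it is nonzero, then (7) gives
$$e^{-\alpha L}\le eV\le L^Ce^{-2a_0L},$$
so $a\in[a_0,a_1]$. By the definition of $q$, the parameter $(c,r,a,qa-1/L)$ is good.

By 4.6, $D^\alpha$ therefore bounds a chain $S^\alpha$ of order at least $q\alpha-C/L$ with $|S^\alpha|\le L^Ce^{\alpha L}V$. Consequently
$$\mathbf V(S^\alpha)\le L^Ce^{-(q-1)\alpha L}\,V\le L^CV^q.$$
By (4), the realization of $S^\alpha$ lies in $A_{C\sqrt\delta}\subset A_{\delta'}$. There are at most $L$ values of $\alpha$. By (6), these fillings have total mass at most
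$$L^C\sum_{\text{blocks}}\mathbf V(Z)^q\le L^Cv^q.$$

*Step 4: filling $Z'$.* The cycle $Z'=(Z-Z^{a_1})-(Y^{a_1}-Z^{a_1})$ has order at least $a_1-C/L$, and $\mathbf V(Z')\le L^CV$. Its multiplicities may be large, but the block has at most $L^C$ basis elements. So the support of its realization has $\mathcal H^k$ measure at most $L^Ce^{-a_1L}$. By (4), that support lies in $A_{C\sqrt\delta}$.

By 2.3, the realization bounds in $A_{\delta'}$ with mass at most $L^Ce^{-a_1L/k}V$. Summed over all blocks, this is at most $\delta'v\le v^2$.

Adding $\Psi_\#H$ to the fillings of Steps 3 and 4 gives the required filling of $T$. ∎

## 6. Examples and an Application

**6.1 (Every rational exponent occurs).** For rational $N\ge1$, let
$$A=\{(x,u)\in[0,1]\times\mathbb R^{k+1}:|u|=x^N\}.$$
*Then $F_k(v)\sim v^{1+1/(Nk)}$ for small $v$.*

*Proof.* The sphere at height $x$ has mass $\sim x^{Nk}$. By the constancy theorem it has a unique filling, of mass $\sim x^{Nk+1}$. This gives the lower bound.

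Conversely, by 2.3 a cycle of mass $v$ has a filling of mass at most $Cv^{1+1/k}$ within distance $\rho=Cv^{1/k}$ of $A$. Put $\delta=(C\rho)^{1/N}$, with $C$ large. In that neighborhood, $|u|\ge x^N/2$ whenever $x\ge\delta$. So the map
$$(x,u)\mapsto\big((x-\delta)_+,\ (x-\delta)_+^N\,u/|u|\big)$$
sends the neighborhood into $A$ with bounded local Lipschitz constant. Replacing $\delta$ by $s\delta$ joins its restriction to $A$ to the identity, at speed at most $C\delta$. As in 3.6, $F_k(v)\le C(v^{1+1/k}+\delta v)$. ∎

**6.2 (The logarithm is necessary).** The set displayed in the introduction is $A=\{|u|=w\}\subset D\times\mathbb C$, where
$$D=\{0\le x\le1,\ 0\le y\le x^2\},\qquad w=\frac{x^6y}{x^6+y^2},\qquad w(0,0)=0.$$
*For this set, $F_1(v)\sim v^{3/2}|\log v|$ for small $v$.*

*Proof.* Put $s=y/x^3\le1/x$ and $\vartheta=\arg u$. The function $w=x^3s/(1+s^2)$ is Lipschitz. Let
$$f=\int_0^yw\,dy=\tfrac12x^6\log(1+s^2).$$
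Then $\partial_yf=w$ and $0\le\partial_xf\le3x^5\log(1+s^2)$. Treating $s\le1$ and $1\le s\le1/x$ separately, we find
$$|\nabla f|\le Cw,\qquad f\le Cw^{3/2}|\log w|.$$

The form $df\wedge d\vartheta$ is therefore bounded on $A\cap\{w>0\}$. Apply Stokes' formula to $g(f)\,d\vartheta$, where $g$ is a smooth approximation of the identity that vanishes near $0$ and has $|g'|\le1$. It shows that every filling of the circle over $(x,y)$ has mass at least $f/C$. For $y=x^2$ the circle has length $\sim x^4$, while $f\sim x^6|\log x|$. This gives the lower bound.

For the upper bound, note that the circle over $(x,y)$ bounds the part of $A$ over the segment from $(x,y)$ to $(x,0)$. That part has area at most $Cf$.

An integral $1$-cycle is a sum of Lipschitz loops whose lengths add up to its mass [F, 4.2.25]. So it suffices to treat one loop, of small length $v$. Any two points of the dense set $A\cap\{w>0\}$ are joined in it by a path of length at most $C$ times their distance. By approximation and the compactness theorem, we may thus assume that the loop avoids $\{w=0\}$.

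If $w/v$ is large somewhere on the loop, then $\vartheta$ has oscillation at most $Cv/w$. Deforming $\vartheta$ linearly to a constant sweeps area at most $Cv^2$.

Otherwise $w\le Cv$ on the loop. By the coarea formula, choose $\vartheta_0$ so that $\vartheta=\vartheta_0+\pi$ at only finitely many parameter values, where the values $w_i$ of $w$ satisfy $\sum w_i\le Cv$. On each arc between them, deform $\vartheta$ linearly to $\vartheta_0$. This sweeps area at most $Cv^2$ and splits off signed circles of radii $w_i$. They can be filled with total area at most
$$C\sum_iw_i^{3/2}|\log w_i|\le Cv^{3/2}|\log v|.$$

In both cases what remains is a loop of length at most $Cv$ in a section $\{\vartheta=\text{const}\}$. That section is a Lipschitz graph over $D$, and $D$ has connected complement in the plane. So the loop bounds area at most $Cv^2$ in it. ∎

**6.3 (Density of mass minimizers).** *Let $A$ be compact and subanalytic, $2\le k\le\dim A$, and $1<\gamma<q_{k-1}(A)$. There are $\mathbf c,r_0>0$ such that every cycle $T\in\mathbf I_k(A)$ that minimizes mass in its homology class satisfies*
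$$\|T\|(\mathbf B(x,r))\ge\mathbf c\,r^{\gamma/(\gamma-1)}\qquad\text{for }x\in\operatorname{spt}T,\ 0<r<r_0.$$

*Proof.* Let $m(r)$ be the left side. We may assume that it is small. For almost every $r$, the Corollary of §1 gives $S\in\mathbf I_k(A)$ with the same boundary as $T\llcorner\mathbf B(x,r)$ and with $\mathbf M(S)\le Cm'(r)^\gamma$.

If $\mathbf M(S)<m(r)$, then $T\llcorner\mathbf B(x,r)-S$ is a cycle of small mass. It bounds by 3.6(b), which contradicts minimality. Hence $m\le C(m')^\gamma$ almost everywhere, and integration gives the claim. ∎
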